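\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\qed}{\hfill$\Box$\medskip}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Sharper Affine Isoperimetric Inequalities\\ for Piecewise Linear Surfaces}\\[1em]
(Claude. Autonomous unpublished manuscript)\\[1.5em]
{\bf ABSTRACT}
\end{center}
We study the number of triangles needed to span a closed polygon with $n$ edges. Hass and Lagarias showed that for embedded oriented surfaces in $\RR^3$ the worst case lies between $\frac12n^2-O(n)$ and $7n^2$. We improve these bounds to $\frac{17}{32}n^2-O(n)$ and $\frac{13}{8}n^2+O(n)$. The lower bound also holds for immersed oriented surfaces whose interior misses the polygon. It goes beyond what knot genus alone can give, since we prove that an $n$-edge knot has genus at most $n^2/8$, which is asymptotically sharp. We also construct unknotted polygons that need quadratically many triangles, even when nonorientable surfaces are allowed. Finally we settle the open case of dimension $4$: every polygon in $\RR^4$ bounds an embedded locally flat disk with $3n-4$ triangles. The exact constant in dimension $3$ remains undetermined.

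\section{Introduction}

A simple closed plane curve of length $L$ encloses an area of at most $L^2/4\pi$. Hass and Lagarias \cite{HL1} proposed an affine version of this inequality. The curve is a closed polygon $P$ embedded in $\RR^d$, its length is its number $n$ of edges, and the area of a spanning surface is its number $t$ of triangles. In this paper we sharpen their bounds in dimension $3$ from both sides and determine the order of growth in dimension $4$.

A {\em surface} will mean a compact $2$-manifold with a simplicial triangulation, mapped to $\RR^d$ affinely and injectively on each triangle. It {\em spans} $P$ if its boundary is mapped isomorphically onto a subdivision of $P$. It is {\em embedded} if the map is injective. It is {\em complementary immersed} if the map is locally injective and the interior misses $P$.

Let $t(n)$ be the least number such that every $n$-edge polygon in $\RR^3$ is spanned by an embedded oriented surface with at most $t(n)$ triangles. The asymptotic isoperimetric constant is
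$$\gamma=\limsup_{n\to\infty}\,t(n)/n^2 .$$
It was shown in \cite{HL1} that $\frac12\le\gamma\le7$. The revised version \cite{HL2} remarks that $7$ can be lowered, without giving a value, and asks for $\gamma$. We know of no later improvement of either bound.

\begin{theorem}\label{upper}
Every closed polygon with $n$ edges embedded in $\RR^3$ is spanned by an embedded oriented surface with at most $\frac{13}{8}n^2+10n$ triangles.
\end{theorem}

In the other direction, \cite{HL1} gives $\frac12n^2-O(n)$ for embedded oriented surfaces and $\frac1{36}n^2$ for complementary immersed ones. A single family improves both.

\begin{theorem}\label{lower}
For infinitely many $n$ there is an $n$-edge polygon in $\RR^3$ such that every oriented complementary immersed surface spanning it, and in particular every embedded oriented one, has at least $\frac{17}{32}n^2-O(n)$ triangles. If orientability is dropped, at least $\frac{3}{64}n^2-O(n)$ triangles are still needed.
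\end{theorem}

Together these results give
$$\frac{17}{32}\le\gamma\le\frac{13}{8}.$$
We have not been able to close this gap.

The earlier bound $\gamma\ge\frac12$ came from the inequality $t\ge4g(K)+1$, where $g(K)$ is the genus of the knot. Our next result shows that $\frac12$ is exactly the limit of that method, so the genus does not determine $\gamma$.

\begin{theorem}\label{genus}
A knot $K$ formed by a polygon with $n$ edges has $g(K)\le n^2/8$.
\end{theorem}

Seifert's construction \cite{Se} gives only $n(n-3)/4$. For even $n$ the $(\frac n2,\frac n2-1)$ torus knot can be made from $n$ edges \cite{AB,Jin} and has genus $(n-2)(n-4)/8$, so Theorem~\ref{genus} is sharp up to $O(n)$.

The additional triangles in Theorem~\ref{lower} are forced by edges lying close to a doubly ruled quadric, as in Chazelle's polyhedron \cite{Ch}. The idea of applying that configuration to spanning surfaces is recorded in \cite[\S3]{HL2} and credited there to a reviewer. It is left as an open problem in that paper whether it gives a quadratic bound, valid also for unknotted polygons and unoriented surfaces. We show that it does.

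\begin{theorem}\label{unknot}
For infinitely many $n$ there is an unknotted $n$-edge polygon in $\RR^3$ such that every complementary immersed surface spanning it, orientable or not, has at least $\frac1{48}n^2-O(n)$ triangles.
\end{theorem}

In \S4 we turn to higher dimensions, where surfaces are required to be locally flat. A linear number of triangles suffices for embedded surfaces when $d=2$ or $d\ge5$, and for complementary immersed surfaces when $d=4$ \cite{HL1}. For embedded surfaces in $\RR^4$, both \cite{HL1} and \cite{HL2} obtain only $O(n^2)$, and they raise the possibility of superlinear growth.

\begin{theorem}\label{four}
Every closed polygon $P$ with $n$ edges embedded in $\RR^4$ is the boundary, without subdivision, of an embedded locally flat PL disk with $3n-4$ triangles.
\end{theorem}

At least $n-2$ triangles are always needed. The order of growth is therefore $n^2$ in dimension $3$ and $n$ in every other dimension.

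All of these bounds leave the genus of the surface free. If an embedded disk is required in $\RR^3$, Hass, Snoeyink and Thurston \cite{HST} showed that an unknotted polygon can need exponentially many triangles.

\section{Upper Bound}

As in \cite{HL1}, we use a form of Seifert's construction with vertical walls. Our walls hang down from the edges that point one way and stand up from those that point the other way. The arcs produced by smoothing the crossings are then monotone, and each can be closed off by a single cone.

\medskip\noindent{\bf Proof of Theorem~\ref{upper}:}

\smallskip\noindent(1) {\em The diagram.} Choose coordinates so that $\pi(x,y,z)=(x,y)$ is a regular projection of $P$, the vertices have distinct $x$-coordinates, and $|x|<M$ on $P$. Orient $P$. Toss a coin to decide whether the rightward or the leftward edges are called {\em lower}, and call the others {\em upper}. The two kinds meet at the local extrema of $x$, which we call {\em turning vertices}. There are $2k\le n$ of these.

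Extend each projected edge at both ends by segments, called {\em rays}, that reach the lines $x=\pm M$. Take the rays in general position and very close to the straight continuations. Two extended edges then meet at most once, unless the projected edges are collinear. In that case only their rays can cross, and they do so at most three times. At each turning vertex keep one of the two rays starting there, chosen by an independent coin toss. Discard all other rays.

Over each crossing of the resulting diagram we mark points of $\RR^3$ and assign a weight as follows.
\begin{itemize}
\item[(a)] Two edges of the same kind. Of the two points of $P$, mark the lower if the edges are lower and the higher if they are upper. The weight is $3$.
\item[(b)] A lower edge passing over an upper edge. Mark both points, and call the vertical segment between them a {\em clasp}. The weight is $7$.
\item[(c)] A lower edge passing under an upper edge. Mark nothing. The weight is $0$.
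\item[(d)] An edge and a ray. Mark the point of the edge. The weight is $3$.
\item[(e)] Two rays. Mark the point at height $0$. The weight is $4$.
\end{itemize}
An edge--ray crossing survives with probability at most $\frac12$, and a ray--ray crossing with probability at most $\frac14$. A crossing of edges of opposite kinds has type (b) with probability $\frac12$. Thus a pair of extended edges has expected weight at most $3$ if the edges are of the same kind, and at most $\frac72$ otherwise. There are at most $n^2/4$ pairs of opposite kinds, so we can fix the coin tosses to make the total weight satisfy
\begin{equation}\label{weight}
W\le 3\binom n2+\frac{n^2}{8}.
\end{equation}

\noindent(2) {\em The triangles.} The {\em hem} of a lower edge $e$ is the polygonal path over $\pi(e)$ that joins the ends of $e$ and passes through the lowest marked point over each crossing that has one. It lies on or below $e$. The hem of an upper edge uses the highest marked points and lies on or above the edge. The hem of a ray starts at its turning vertex and runs through the marked points to the point of height $0$ over the end of the ray. If this is the $i$-th ray on the side $x=\pm M$, in order of increasing $y$, the hem continues by one more segment to $(\pm(M+1),i,0)$.

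Let $G^-$ be the union of the hems of the lower edges and of the rays. It consists of $k$ paths, monotone in $x$, and $\pi$ is injective on it. For each $x$ take the point of these paths with the $i$-th smallest $y$-coordinate. These points form a path $\lambda_i^-$ from $l_i=(-M-1,i,0)$ to $r_i=(M+1,i,0)$. The paths $\lambda_i^-$ partition the edges of $G^-$. Define $G^+$ and $\lambda_i^+$ in the same way from the upper edges and the rays.

For large $Z$, let $X$ consist of the following triangles.
\begin{itemize}
\item The cones over $\lambda_i^-$ from $p_i=(0,i,-Z)$, and the cones over $\lambda_i^+$ from $q_i=(0,i,Z)$.
\item The {\em pocket} of each edge of $P$, that is, the vertical region between the edge and its hem. We cut it along the clasps and triangulate it without new vertices.
\end{itemize}
The pocket of $e$ has one triangle for each hem vertex off $e$, and one more for each clasp on $e$. Without crossings, $X$ would have $n+8k$ triangles. A crossing of type (a), (b), (c), (d), (e) adds respectively
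$$2+1,\qquad 2+4,\qquad 0,\qquad 3+0,\qquad 4+0$$
cone and pocket triangles. This is its weight, less one in case (b).

\smallskip\noindent(3) {\em For large $Z$, two triangles of $X$ meet in a common face or not at all.} Consider first the lower cones. On $G^-$, central projection from $p_i$ to the plane $z=0$ is close to $\pi$. So the images of the $\lambda_j^-$ are still graphs over $[-M-1,M+1]$, in the same order and touching only at common vertices. The infinite cone from $p_i$ over $\lambda_i^-$ is therefore a graph $y=\varphi(x,z)$, with $\varphi$ affine on each half-line from $(0,-Z)$. For $j>i$ we have $y>\varphi$ at $p_j$. We also have $y\ge\varphi$ on $\lambda_j^-$, with equality only at vertices shared with $\lambda_i^-$. Each segment from $p_j$ to $\lambda_j^-$ lies over one of the half-lines, so the two cones meet only in those vertices. The upper cones are treated in the same way.

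For all other pairs let $Z\to\infty$. The cone triangles become the vertical half-strips below the edges of $G^-$ and above the edges of $G^+$. The claim is clear except over a crossing. In case (c), the pieces belonging to the lower edge lie strictly below those of the upper edge. In the other cases, the lower half-strips stay at or below the lowest marked point and the upper ones at or above the highest. A pocket meets the vertical line in at most a marked point, with two exceptions. In case (a), one pocket contains the segment between the two edges, whose interior meets no piece belonging to the other edge. In case (b), both pockets contain the clasp, which is an edge of both triangulations. So the claim holds in the limit. It is an open condition on the vertices, including the two vertices at infinity, and hence holds for large $Z$.

\smallskip\noindent(4) {\em Making an embedded surface.} Every triangle of $X$ projects injectively to the $(x,z)$-plane, and we orient it by this projection. An edge contained in $P$, or in one of the rhombi $R_i=l_ip_ir_iq_i$, lies in one triangle. A clasp lies in four, and there we glue the left half of each pocket to the right half of the other. Every other edge lies in two triangles, which project to opposite sides of it. Thus the orientations agree.

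Except at points of type (e), the link of each vertex is now one arc or one circle. Only the marked points need comment. At a point of type (a) or (d) on an edge $f$, the link starts along $f$ and reaches the hem of $f$, through the pocket if one is present. A cone leads from there to the other hem. The pocket or second cone of that hem leads across to its other half, and one more cone leads back to the hem of $f$. At an end of a clasp, the link is one arc made from the four half-pockets and one cone.

At a point of type (e) two sheets touch. Near the point both are graphs over the $(x,z)$-plane, so one lies on the $+y$ side of the other. We separate them by moving its copy of the vertex slightly in that direction.

It remains to open each clasp $[u,o]$, where $u$ lies on the upper edge $f$ and $o$ on the lower edge $e$. Let $[u,o,a]$ be the adjacent triangle in the right half of the pocket of $e$. Choose $u'\in f$ slightly to the left of $u$. Replace $u$ by $u'$ in the left half of the pocket of $f$, which removes the region $[u,u',o]$ from it. Then replace $[u,o,a]$ by $[u',o,a]$ and $[u,u',a]$.

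This exchanges two faces of the tetrahedron $\Delta=[u,u',o,a]$ for the other two, so we must check that nothing else enters $\Delta$. It is arbitrarily close to $[u,o,a]$, and it meets the vertical planes of $e$ and $f$ only in the two removed faces. Only the cone triangles at $u$ could therefore interfere. For large $Z$, the one on the left of $u$ misses $\Delta\setminus\{u\}$, since its limiting half-strip does. The one on the right lies below the plane through $f$ and $a$, apart from $u$ and possibly the edge $[u,a]$, while $\Delta$ lies on or above this plane. Tetrahedra at different clasps share at most vertices. Each move thus separates the two sheets along a clasp, preserves orientability, and adds one triangle.

\smallskip\noindent(5) {\em Closing up.} We now have an embedded oriented surface with $n+8k+W$ triangles, bounded by $P$ and $R_1,\dots,R_k$. For large $Z$ it lies in the prism parallel to the $y$-axis whose section at $y=i$ is bounded by $R_i$, and it meets the boundary of this prism only in the $R_i$.

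For $i=k,k-1,\dots,1$ take a pyramid whose base is an enlargement of $R_i$ in the plane $y=i$ and whose apex lies far out in the $+y$ direction. Make it so large that its sides miss everything constructed so far. Its boundary, with the inside of $R_i$ removed, is a disk of $12$ triangles that caps off $R_i$. The resulting surface spans $P$, and by (\ref{weight}) it has
$$n+20k+W\le 11n+W\le\tfrac{13}{8}n^2+10n$$
triangles. \qed

\section{Lower Bound Constructions}

In a lower bound we may discard closed components, so the surface is connected. Suppose it has $V$ vertices, of which $V_\partial$ lie on the boundary, and Euler characteristic $\chi$. Counting edges gives
\begin{equation}\label{euler}
t=2V-V_\partial-2\chi\ \ge\ V-2\chi .
\end{equation}
We will bound $-\chi$ topologically and $V$ geometrically. For the first we use two known results.

\begin{lemma}[Gabai]\label{gabai}
Let $K$ be a polygonal knot with regular neighborhood $N$, and let $F$ be a compact connected oriented $2$-manifold. Suppose a map $F\to\RR^3\setminus K$ sends $\partial F$ to a cycle in $N$ that generates $H_1(N)$. Then $2g(K)-1\le\max(0,-\chi(F))$.
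\end{lemma}

This is the equality of the singular and embedded Thurston norms \cite[Corollary 6.18]{Ga}, applied to the knot exterior. It applies to an oriented complementary immersed spanning surface once a thin collar of the boundary is deleted.

\begin{lemma}[Rudolph \cite{Ru}]\label{rudolph}
Suppose the closure of an $m$-strand braid with exponent sum $w$ bounds a smooth oriented surface in the $4$-ball without closed components. Then this surface has $\chi\le m-|w|$.
\end{lemma}

We now describe the configuration that forces vertices. Let $Q=0$ be a one-sheeted hyperboloid or a hyperbolic paraboloid, let $\ell$ be a line on it, and let $y_1,y_2,y_3$ lie on $\ell$ in this order. Put $\nu_i=\nabla Q(y_i)$. Then $\nu_1$ and $\nu_3$ span the plane orthogonal to $\ell$. Since $\nabla Q$ is affine, $\nu_2$ is a positive combination of them.

Let $U$ be a closed solid cylinder with axis $\ell$ that contains $[y_1,y_3]$ in its interior. Let $P_\epsilon$ be polygons with no vertex in $U$, which meet $U$ in just four edges $e,f_1,f_2,f_3$. Suppose that as $\epsilon\to0$, the line of $e$ tends to $\ell$ and the line of $f_i$ tends to the other ruling through $y_i$. For a line $g$ near $\ell$, let $s_i(g)$ be the signed distance from $g$ to the line of $f_i$, measured along the common normal that is close to $\nu_i$ in direction. We call $[y_1,y_3]$ a {\em gate} if $s_1(e)$ and $s_3(e)$ have one sign and $s_2(e)$ has the other.

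\begin{lemma}\label{gate}
Fix a gate and a number $T$. For all small $\epsilon$, every complementary immersed surface that spans $P_\epsilon$ and has at most $T$ triangles has a vertex in $U$.
\end{lemma}

\noindent{\bf Proof:}
Suppose there are counterexamples with $\epsilon\to0$. Pass to a subsequence in which the abstract triangulation is fixed, and in which the intersection of each edge and triangle with $U$ is always empty or converges in the Hausdorff metric. Call an edge $g$ {\em good} if $g\cap U$ tends to $\ell\cap U$ and each $s_i(g)$ has the same sign as $s_i(e)$. We may assume these signs are constant along the sequence.

Exactly one boundary edge is good, namely the one containing $e\cap U$. We show that a triangle $\tau$ with a good edge $g$ has exactly two good edges. This is a contradiction by parity, because each interior edge lies in two triangles.

First suppose that $\tau\cap U$ does not collapse to $\ell\cap U$. By convexity, $\tau$ then contains a planar one-sided neighborhood, of fixed size, of the part of $g$ near $[y_1,y_3]$. Let $h_\epsilon$ be the unit vector orthogonal to $g$ that points into $\tau$. We may assume $h_\epsilon\to h$, and then $h\perp\ell$. If $s_i(g)\langle h,\nu_i\rangle\le0$ for all three $i$, the sign pattern and the relation among the $\nu_i$ force every $\langle h,\nu_i\rangle$ to vanish. This is impossible, so $s_i(g)\langle h,\nu_i\rangle>0$ for some $i$.

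Because $\langle h,\nu_i\rangle\ne0$, the edge $f_i$ is transverse to the plane of $\tau$, also in the limit. It meets this plane at a point $x+\rho h_\epsilon$ tending to $y_i$, with $x\in g$. Taking the inner product with the common normal of $g$ and $f_i$ shows that $\rho>0$. So $f_i$ meets the interior of $\tau$, which is forbidden.

Hence $\tau\cap U$ collapses to $\ell\cap U$. The plane through the middle of $U$ orthogonal to $\ell$ cuts $\tau$ in a short segment, from $g$ to a second edge $g'$. The third edge misses this plane and so is not good. Since $g'$ has no endpoint in $U$, it runs from one end of $U$ to the other and tends to $\ell$.

The triangle $\tau$ cannot meet any $f_i$ inside $U$. Otherwise it would have a boundary edge containing $f_i\cap U$, and it would not collapse. Now move $g\cap U$ linearly to $g'\cap U$ inside $\tau$. No $s_i$ vanishes during this motion, so $g'$ is good. \qed

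\noindent{\bf Proof of Theorem~\ref{lower}:}
We perturb the hyperboloid models of torus links \cite{AB,Jin} and reverse one component. Let $b$ be a large odd integer, and put
$$m=8b,\qquad k=4(b-1),\qquad \theta=2\pi/m,\qquad \phi=k\theta<\pi .$$
Call an index modulo $m$ {\em special} if it is divisible by $8$, and {\em ordinary} otherwise. Let $\delta_i=2\epsilon$ for special $i$ and $\delta_i=-\epsilon$ for ordinary $i$. Define
$$u_i=(\cos i\theta,\ \sin i\theta,\ -1),\qquad v_i=(\cos(i\theta+\delta_i),\ \sin(i\theta+\delta_i),\ 1),$$
$$A_i=[u_i,v_{i+k}],\qquad B_i=[v_i,u_{i+k}].$$
Since $8\mid k$ and $2k=m-8$, these $16b$ edges form eight closed polygons, one for each residue modulo $8$. Call their union $L$.

An edge that turns through an angle $\psi$ about the $z$-axis lies on
$$H_\psi:\quad x^2+y^2=\cos^2(\psi/2)+z^2\sin^2(\psi/2),\qquad |z|\le1 .$$
These surfaces are nested and share only their two rims. From the outside inward, the special $B_i$, ordinary $A_i$, ordinary $B_i$ and special $A_i$ lie on
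$$H_{\phi-2\epsilon},\quad H_{\phi-\epsilon},\quad H_{\phi+\epsilon},\quad H_{\phi+2\epsilon}.$$
Edges on the same hyperboloid belong to the same ruling, so $L$ is embedded. Orient each component upward on its outer hyperboloid and downward on its inner one.

Join the components by seven thin bands that respect the orientations, running along disjoint chords $[v_i,v_{i+1}]$. This gives a polygon $P_\epsilon$ with $n=16b+O(1)$ edges. Let $\Sigma$ be a complementary immersed surface spanning it. We may assume that $\Sigma$ has at most $n^2$ triangles.

\smallskip{\em Vertices.} At $\epsilon=0$ all the edges $A_i$ and $B_j$ lie on $H_\phi$. For $|i-j|<k$ they cross at an interior point $y_{ij}$. These points occur along $A_i$ in the order of $j$, and along $B_j$ in the order of $i$. For $|i-j|<k-1$, the order of the four layers shows that the following segments are gates:
\begin{itemize}
\item $[y_{i,j-1},y_{i,j+1}]\subset A_i$, for $i$ ordinary and $j$ special;
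\item $[y_{i-1,j},y_{i+1,j}]\subset B_j$, for $i$ special and $j\not\equiv0,\pm1\pmod 8$.
\end{itemize}
They are pairwise disjoint and lie away from the rims. They account for $7+5=12$ of the $64$ residue classes of $(i,j)$, and there are $64b^2-O(b)$ admissible pairs. Surround the gates by disjoint cylinders. For small $\epsilon$, Lemma~\ref{gate} gives
\begin{equation}\label{vertices}
V\ge12b^2-O(b).
\end{equation}
Since $\chi\le1$, inequality (\ref{euler}) already gives $t\ge\frac3{64}n^2-O(n)$.

\smallskip{\em Genus.} The seven ordinary components are parallel curves on the torus $H_{\phi-\epsilon}\cup H_{\phi+\epsilon}$. The special component lies on the surrounding torus $H_{\phi-2\epsilon}\cup H_{\phi+2\epsilon}$. After a small isotopy at the rims, these tori are concentric about the waist circle $C$ of $H_\phi$.

Every component winds $b$ times around $C$, all in the same sense. Around the $z$-axis, the ordinary components wind $b-1$ times and the special one winds $-(b-1)$ times. So $L$ is isotopic to a closed $m$-braid with axis $C$. Up to a common sign, each ordinary component has exponent sum $(b-1)^2$ and the special one has $-(b-1)^2$. The linking number of two components is the winding number of the outer one around $C$, times that of the inner one around the $z$-axis. All $28$ pairs therefore have linking number $b(b-1)$. The exponent sum $w$ of the braid satisfies
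$$|w|=6(b-1)^2+56\,b(b-1)=62b^2-O(b).$$

A Seifert surface for $P_\epsilon$, together with seven bands, gives a surface for $L$ in the $4$-ball. Lemma~\ref{rudolph} yields $2g(P_\epsilon)\ge62b^2-O(b)$. If $\Sigma$ is oriented, Lemma~\ref{gabai} then gives $-\chi\ge62b^2-O(b)$. By (\ref{euler}) and (\ref{vertices}),
$$t\ge(12+124)\,b^2-O(b)=\tfrac{17}{32}n^2-O(n).$$
\qed

We next bound the genus from above, using a randomized form of the tangent developable of a polygon (compare \cite{Ba}).

\medskip\noindent{\bf Proof of Theorem~\ref{genus}:}
Let $P'$, with vertices $b_1,\dots,b_n$, be a small generic perturbation of the polygon $K$. The line $\ell_j$ through $b_j$ and $b_{j+1}$ misses $K$. The plane $\Pi_j$ spanned by $\ell_{j-1}$ and $\ell_j$ meets each edge of $K$ at most once, transversally.

For each $j$ choose one of the two directions along $\ell_j$, independently and uniformly, and take $x_j\in\ell_j$ very far out in that direction. The triangles $[b_j,x_{j-1},x_j]$ and the degenerate triangles $[b_j,b_{j+1},x_j]\subset\ell_j$ form a singular annulus from $P'$ to the loop $x_1\cdots x_n$. This loop avoids a large ball containing $K$, and so bounds a singular disk outside that ball. We obtain a singular disk $D$ with boundary $P'$.

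Inside the ball, $[b_j,x_{j-1},x_j]$ coincides with one of the four quadrants into which $\ell_{j-1}$ and $\ell_j$ divide $\Pi_j$, each with probability $\frac14$. There are at most $n$ points of $K$ in each $\Pi_j$. For some choice of directions, $D$ therefore meets $K$ in $c\le n^2/4$ points, counted in the domain.

Delete small disks around these points. The result has $\chi=1-c$, and its boundary consists of $P'$ and meridians of $K$. If $g(K)\ge1$, Lemma~\ref{gabai} gives $2g(K)\le c\le n^2/4$. \qed

\noindent{\bf Proof of Theorem~\ref{unknot}:}
Let $3\mid N$. For $1\le i,j\le N$ take the segments
$$\{x=i,\ z=xy,\ 0\le y\le N+1\},\qquad \{y=j,\ z=xy+\sigma_j\epsilon,\ 0\le x\le N+1\},$$
where $\sigma_j=1$ if $j\equiv2\pmod3$ and $\sigma_j=-1$ otherwise. They lie on the three paraboloids $z-xy=\epsilon,0,-\epsilon$. On each paraboloid, join consecutive segments at alternate ends by segments of the other ruling. This gives three simple arcs.

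Extend these arcs by a bounded number of ruling segments outside the square $[0,N+1]^2$, and connect them by three vertical segments: from top to middle, from middle to bottom, and from bottom to top. The resulting polygon has $n=4N+O(1)$ edges. Along it the function $z-xy$ has one maximal arc and one minimal arc and is monotone in between, so the polygon is unknotted.

On each line $x=i$ of the middle paraboloid, the intervals $3r+1\le y\le3r+3$, for $0\le r<N/3$, are disjoint gates. Apply Lemma~\ref{gate} with $T=n^2$. For small $\epsilon$, inequality (\ref{euler}) gives $t\ge N^2/3-2=\frac1{48}n^2-O(n)$. \qed

\section{Higher Dimensions}

We use local flatness in the sense of \cite[\S4]{HL1}. Near each of its points, the surface must sit in $\RR^4$ like a plane, or like a half-plane if the point is on the boundary. For an embedded PL surface this can fail only at a vertex, and it holds there if the link of the vertex is unknotted in $S^3$; see \cite{RS}. The link of a boundary vertex is a PL arc, and every PL arc in $S^3$ is unknotted. So boundary vertices are always locally flat, and we will use a cone whose apex lies on $P$.

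\medskip\noindent{\bf Proof of Theorem~\ref{four}:}
Label the vertices $v_0,\dots,v_{n-1}$ so that $v_0$ is a vertex of the convex hull of $P$, and translate $v_0$ to the origin. Choose a linear function $h$ with $h(v_i)>1$ for $i\ne0$. Let $\alpha$ be the arc $v_1v_2\cdots v_{n-1}$. For $x\in\alpha$ put
$$\bar x=x/h(x),\qquad \mu(x)=1-1/h(x)\in(0,1).$$
The set $E=\{\bar x-\bar x':x,x'\in\alpha\}$ is a finite union of parallelograms, possibly degenerate, in the $3$-dimensional space $\ker h$. A generic line through $0$ in this space meets $E$ in a finite set. Hence there is a nonzero $a\in\ker h$ such that $\rho a\notin E$ whenever $0<|\rho|\le1$.

Define
$$\Phi(x,s,\lambda)=\lambda\bigl(x+s\,(h(x)-1)\,a\bigr),\qquad (x,s,\lambda)\in\alpha\times[0,1]\times(0,1].$$
Let $S$ be the part of this domain where $\lambda=1$, or $s=1$, or $x$ is an endpoint of $\alpha$. We claim that $\Phi$ is injective on $S$. We have
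$$h(\Phi)=\lambda h(x)>0,\qquad \Phi/h(\Phi)=\bar x+s\mu(x)\,a .$$
If $\Phi(x,s,\lambda)=\Phi(x',s',\lambda')$, the choice of $a$ therefore gives
$$\bar x=\bar x',\qquad s\mu(x)=s'\mu(x'),\qquad \lambda h(x)=\lambda'h(x').$$
If $x=x'$, then $s=s'$ and $\lambda=\lambda'$. Otherwise $x$ and $x'$ are different points on one half-line from $0$, and we may assume $h(x)<h(x')$. Then $\lambda'<1$ and $s'<1$, so $x'$ must be an endpoint of $\alpha$. But then $x$ is an interior point of the edge $[v_0,x']$, which is impossible because $P$ is embedded. This proves the claim.

Put $w_i=v_i+(h(v_i)-1)a$. The set $\Sigma=\Phi(S)\cup\{v_0\}$ consists of
\begin{itemize}
\item the $n-2$ planar trapezoids $v_iv_{i+1}w_{i+1}w_i$, which form a strip along $\alpha$;
\item the $n$ triangles of the cone from $v_0$ over the arc $v_1w_1w_2\cdots w_{n-1}v_{n-1}$.
\end{itemize}
These are two disks glued along an arc, so $\Sigma$ is an embedded disk, and its boundary is $P$. Cutting each trapezoid along a diagonal gives $2(n-2)+n=3n-4$ triangles.

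The only interior vertices are the $w_i$. If we ignore the diagonals, at most four edges meet at $w_i$, so its link is a simple closed spherical polygon with at most four sides. If the edge directions span at most three dimensions, the link lies in a great $2$-sphere. Otherwise it lies in the boundary of a spherical tetrahedron. In either case it is unknotted. All other vertices lie on the boundary, so $\Sigma$ is locally flat. \qed

\noindent{\bf Remark.}
When $P$ is a knot in a hyperplane, this disk can be taken to lie in a closed half-space. That does not conflict with the $4$-ball genus estimates at the end of \cite{HL1}, which concern surfaces that are locally flat as proper submanifolds of the half-space. The link of $v_0$ may be a knotted proper arc in a hemisphere of $S^3$, although it is unknotted in the whole sphere.

\begin{thebibliography}{99}

\bibitem{AB}
C. Adams, B. M. Brennan, D. L. Greilsheimer and A. K. Woo, Stick numbers and composition of knots and links, {\em J. Knot Theory Ramifications} {\bf 6} (1997), 149--161.

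\bibitem{Ba}
T. Banchoff, Self linking numbers of space polygons, {\em Indiana Univ. Math. J.} {\bf 25} (1976), 1171--1188.

\bibitem{Ch}
B. Chazelle, Convex partitions of polyhedra: a lower bound and worst-case optimal algorithm, {\em SIAM J. Comput.} {\bf 13} (1984), 488--507.

\bibitem{Ga}
D. Gabai, Foliations and the topology of $3$-manifolds, {\em J. Differential Geom.} {\bf 18} (1983), 445--503.

\bibitem{HL1}
J. Hass and J. C. Lagarias, Affine isoperimetric inequalities for piecewise linear surfaces, arXiv:math/0202179.

\bibitem{HL2}
J. Hass and J. C. Lagarias, The number of triangles needed to span a polygon embedded in $\RR^d$, arXiv:math/0211364.

\bibitem{HST}
J. Hass, J. Snoeyink and W. P. Thurston, The size of spanning disks for polygonal curves, {\em Discrete Comput. Geom.} {\bf 29} (2003), 1--17.

\bibitem{Jin}
G. T. Jin, Polygon indices and superbridge indices of torus knots and links, {\em J. Knot Theory Ramifications} {\bf 6} (1997), 281--289.

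\bibitem{RS}
C. P. Rourke and B. J. Sanderson, {\em Introduction to Piecewise-Linear Topology}, Springer-Verlag, 1982.

\bibitem{Ru}
L. Rudolph, Quasipositivity as an obstruction to sliceness, {\em Bull. Amer. Math. Soc.} {\bf 29} (1993), 51--59.

\bibitem{Se}
H. Seifert, \"Uber das Geschlecht von Knoten, {\em Math. Ann.} {\bf 110} (1934), 571--592.

\end{thebibliography}

\end{document}
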